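\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\t}{\mathfrak{t}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\D{\mathcal D}
\newcommand\Y{\mathcal Y}
\newcommand\Oo{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Multiplicity free actions of complex tori]{A short proof of the
classification of multiplicity free Hamiltonian actions of complex tori
on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: Hamiltonian torus actions, Stein
manifolds, categorical quotients, semiinvariants}
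\thanks{{\it 2020 Mathematics Subject Classification.} 53D20, 32E10, 32M05}

\begin{document}
\begin{abstract}
Losev classified multiplicity free Hamiltonian actions of a complex torus
$T$ on Stein manifolds in terms of certain 5-tuples. We give a short proof
of both the uniqueness and the existence part. The underlying $T$-manifold
is recovered, up to a unique isomorphism, from a divisor and $\dim T$ line
bundles on the quotient, and the choice of a symplectic form is then a
linear problem. No symplectic slice theorem and no cohomology of a sheaf of
automorphisms are needed. We also repair the definition of the last member
of the 5-tuple, which in its original form applies only when certain
hyperplanes pass through the origin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $T\cong(\C^\times)^n$ be a complex torus with Lie algebra $\t$. We
regard the character lattice $\X(T)$ and the dual lattice $\X(T)^*$ as
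subgroups of $\t^*$ and $\t$. Suppose that $T$ acts holomorphically on a
complex manifold $X$ with a holomorphic symplectic form $\omega$, and write
$\xi_*$ for the velocity vector field of $\xi\in\t$. The action $T:X$ is
{\it Hamiltonian} if it comes with a $T$-invariant holomorphic {\it moment
map} $\mu:X\to\t^*$ such that
\begin{equation}\label{eq:moment}
\iota_{\xi_*}\omega=d\langle\mu,\xi\rangle,\qquad \xi\in\t.
\end{equation}
Then $\omega$ is invariant and the orbits are isotropic. One speaks of a
{\it multiplicity free} (MF) action if general orbits are lagrangian. All
actions below are effective on each connected component. A {\it Hamiltonian
morphism} $f:X\to X'$ is an equivariant holomorphic map with
$f^*\omega'=\omega$ and $\mu'\circ f=\mu$.

For compact tori and real symplectic manifolds, MF actions were classified
by Delzant, \cite{Delzant}, when the manifold is compact, and by Karshon
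and Lerman, \cite{KL}, in general. The classification for complex tori and
Stein manifolds is due to Losev, \cite{Losev}. Our purpose is to give a
simpler proof of it.

We begin with the invariants. Let $X$ be a MF Hamiltonian Stein
$T$-manifold. Everything asserted in their description is proved in
Sections \ref{S:local} and \ref{S:frames}.

The first two invariants are the categorical quotient $Y$ and the map
$\psi:Y\to\t^*$ defined by $\mu=\psi\circ\pi$, where $\pi:X\to Y$ is the
quotient map. The space $Y$ is a Stein manifold and $\psi$ is \'etale.

The third invariant is the set $\D$ of all images $\pi(X_0)$, where $X_0$
is a connected component of $X^{T_0}$ for a one-dimensional subgroup
$T_0\subset T$, and some point of $X_0$ has stabilizer exactly $T_0$. Each
$D\in\D$ is a connected component of a level set of
$\langle\psi,\nu_D\rangle$, where $\nu_D\in\X(T)^*$ is a primitive element,
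unique up to sign. We write $|\D|$ for the union of all $D\in\D$.

For $\chi\in\X(T)$ let $\Oo_\chi$ be the sheaf on $Y$ whose sections over
$U$ are the holomorphic functions $f$ on $\pi^{-1}(U)$ of weight $\chi$,
that is, with $f(tx)=\chi(t)f(x)$. It is a line bundle. We fix once and for
all a basis $\chi_1,\ldots,\chi_n$ of $\X(T)$. The fourth invariant is the
list of Chern classes $c_j\in H^2(Y,\Z)$ of the bundles $\Oo_{\chi_j}$.

The fifth invariant is the class $c_0\in H^2(Y,\C)$ of a closed holomorphic
2-form $\omega_0$ such that
\begin{equation}\label{eq:c0}
\omega=\pi^*\omega_0-d\alpha,
\end{equation}
where $\alpha$ is an invariant 1-form with
$\alpha(\xi_*)=\langle\mu,\xi\rangle$. Here a correction is necessary. In
\cite{Losev} (we always refer to the arXiv version) $\alpha$ is required to
be holomorphic. This forces $\langle\mu,\xi\rangle$ to vanish at the zeros
of $\xi_*$, which already fails for $X=\C^2$, $\omega=du\wedge dv$,
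$\mu=uv+1$. On the surface $uv=z(z-1)$ with $\mu=z$ it fails even after any
shift of $\mu$. We therefore let $\alpha$ have prescribed logarithmic
poles, see Definition \ref{defi:potential}. The resulting class $c_0$ is
always defined, and it equals the class of \cite{Losev} whenever the latter
is defined (Remark \ref{Rem:compare}).

Put $\Y_X:=(Y,\psi,\D,(c_j)_{j=1}^n,c_0)$. An abstract {\it 5-tuple} $\Y$
consists of a Stein manifold $Y$, an \'etale map $\psi:Y\to\t^*$, a set
$\D$ of components of level sets as above, and classes
$c_1,\ldots,c_n\in H^2(Y,\Z)$, $c_0\in H^2(Y,\C)$. A {\it morphism}
$\Y\to\Y'$ is an \'etale map $\varphi:Y\to Y'$ such that
\begin{itemize}
\item[(a)] $\psi'\circ\varphi=\psi$;
\item[(b)] the elements of $\D$ are the connected components of the sets
$\varphi^{-1}(D')$, $D'\in\D'$;
\item[(c)] $\varphi^*c_j'=c_j$ for $j=0,\ldots,n$.
\end{itemize}
Of (b) we use only the consequence $|\D|=\varphi^{-1}(|\D'|)$.

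\begin{Thm}\label{Thm:1}
Let $X,X'$ be MF Hamiltonian Stein $T$-manifolds. Every morphism
$\varphi:\Y_X\to\Y_{X'}$ lifts to a Hamiltonian morphism $f:X\to X'$ with
$\pi'\circ f=\varphi\circ\pi$. If $\varphi$ is an isomorphism, it lifts to
an isomorphism.
\end{Thm}

A 5-tuple is called {\it Delzant} if the following holds.
\begin{itemize}
\item[(Del)] The family $\D$ is locally finite, and for each $y\in Y$ the
elements $\nu_D$ with $y\in D$ can be completed to a basis of $\X(T)^*$.
\end{itemize}

\begin{Thm}\label{Thm:2}
The 5-tuples of MF Hamiltonian Stein $T$-manifolds are precisely the
Delzant ones.
\end{Thm}

These are Theorems 1.1 and 1.2 of \cite{Losev}. The proof given there
starts from a symplectic slice theorem, obtained by analogy with the
algebraic case. It then introduces open principal bundles $X^\zeta\subset X$,
determines the sheaf of Hamiltonian automorphisms, lets the first
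cohomology group of this sheaf act on isomorphism classes, and computes the
effect of this action on the $c_j$. For existence, gluing maps are
corrected by means of lagrangian sections. We know of no other proof; the
recent work of Namikawa on symplectic singularities, \cite{Namikawa},
builds on the same method.

We need none of these steps, because we keep the symplectic form out of
both the local normal form and the gluing. Three short lemmas are used
instead. By Lemma \ref{Lem:volume}, $\omega^n$ is essentially the Jacobian
of $\psi$. By Lemma \ref{Lem:rigid}, generators of the sheaves
$\Oo_{\chi_j}$ single out a {\it unique} isomorphism between two local
models, so that all gluing conditions hold automatically. By Lemma
\ref{Lem:gauge}, an explicit automorphism of $X$ adds any given exact form
to $\omega_0$. Apart from basic Stein theory, the only outside result used
is Snow's theorem on quotients and slices, which involves no symplectic
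geometry and is also the starting point of \cite{Losev}.

Several ingredients are borrowed, though we prove them all. From
\cite{Losev} we take the monomial generators of $\Oo_\chi$, the linear
algebra at the beginning of the proof of Proposition \ref{Prop:local}, the
patching of the forms $\alpha$ by Cartan's Theorem B, and the argument of
Lemma \ref{Lem:Stein}. Separating a bundle from the horizontal part of the
symplectic form is the strategy of \cite{KL} for compact tori; there, and
in the classification of smooth locally standard actions, \cite{KK}, one
passes to principal bundles by cutting. Lemma \ref{Lem:gauge} is a version
of the classical formula for translating a lagrangian fibration by a
1-form, compare with \cite{Duistermaat},\cite{KL} and
\cite[Section 3]{Losev}. For general reductive groups, Stein manifolds that
are locally isomorphic over a common quotient are studied in
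\cite{Schwarz}.

The paper is arranged as follows. In Section \ref{S:local} we find the
local form of $\pi$. Section \ref{S:frames} contains the other two lemmas
just mentioned and the definition of $c_0$. Theorems \ref{Thm:1} and
\ref{Thm:2} are deduced in Sections \ref{S:unique} and \ref{S:exist}.

\section{Local structure of MF Hamiltonian Stein $T$-manifolds}\label{S:local}
For a map $\pi:X\to Y$ and $U\subset Y$ we write $X_U:=\pi^{-1}(U)$.
Functions on $Y$ are also viewed as functions on $X$. An {\it isomorphism
over $Y$} is a $T$-equivariant biholomorphism commuting with the maps
to $Y$.

First we state the results that we quote. On a Stein manifold $Y$ Cartan's
Theorems A and B hold. Consequently, the Chern class identifies $\Pic(Y)$
with $H^2(Y,\Z)$, and $H^2(Y,\C)$ is the space of closed holomorphic
2-forms modulo differentials of holomorphic 1-forms, see \cite{GR}.

The {\it quotient} $\pi:X\to Y$ of a complex $T$-manifold is obtained by
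identifying the points that invariant holomorphic functions do not
separate. It carries the quotient topology and the sheaf
$(\pi_*\Oo_X)^T$.

\begin{Thm}[Snow, \cite{Snow}]\label{Thm:Snow}
If $X$ is Stein, then $Y$ is a Stein space and each fiber of $\pi$ contains
a closed orbit. If the orbit $Tx$ is closed, then the stabilizer $K$ of $x$
is reductive, and there are a neighborhood $U$ of $\pi(x)$, a $K$-stable
neighborhood $S$ of $0$ in $T_xX/\t_*x$, and an equivariant biholomorphism
$X_U\cong T*_KS:=(T\times S)/K$ taking $x$ to $[1,0]$.
\end{Thm}

Note that $X_U\to U$ is then the quotient of $X_U$ for every open
$U\subset Y$.

\begin{Ex}\label{Ex:model}
Let $U$ be a complex manifold with global coordinates $q_1,\ldots,q_n$. Let
$\nu_1,\ldots,\nu_n$ be a basis of $\X(T)^*$ and $\eta_1,\ldots,\eta_n$ the
dual basis of $\X(T)$. The corresponding {\it model} is
$$M:=\{(y,u,v)\in U\times\C^n\times\C^n \mid u_iv_i=q_i(y),\
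i=1,\ldots,n\},\qquad \pi(y,u,v):=y,$$
where $t\in T$ multiplies $u_i$ by $\eta_i(t)$ and $v_i$ by
$\eta_i(t)^{-1}$. The functions $u_i,v_i$ identify $M$ with an open subset
of $\C^{2n}$. The form $\omega_M:=\sum_i du_i\wedge dv_i$ satisfies
$\iota_{\nu_{i*}}\omega_M=dq_i$. The critical values of $\pi$ form the set
$\{q_1\cdots q_n=0\}$. Each fiber over its complement is a free orbit, and
the union of these fibers is dense.

Choose $w_i\in\{u_i,v_i\}$ for each $i$. The equations $w_1=\ldots=w_n=1$
define a section $s$ of $\pi$, and $(t,y)\mapsto ts(y)$ identifies
$T\times U$ with the dense open set $\{w_1\cdots w_n\neq0\}$. This has two
consequences, valid over every open subset of $U$.
\begin{itemize}
\item[(M1)] Let $\chi=\sum a_i\eta_i$. Take $w_i=u_i$ if $a_i\geqslant0$
and $w_i=v_i$ otherwise. Then $\Oo_\chi$ is freely generated by
$m_\chi:=\prod w_i^{|a_i|}$. Indeed, a function $f$ of weight $\chi$ agrees
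with $(f\circ s)\,m_\chi$ on $T\times U$, hence everywhere.
\item[(M2)] An invariant holomorphic form $\beta$ with
$\iota_{\xi_*}\beta=0$ for all $\xi\in\t$ is the pull-back of a unique
holomorphic form on $U$. Indeed, $\beta$ agrees with $\pi^*s^*\beta$ on
$T\times U$.
\end{itemize}
The existence of a section and (M1) for $\chi=0$ show that $\pi$ is the
quotient map.
\end{Ex}

\begin{Lem}\label{Lem:volume}
Let $M$ be a model, $\psi:U\to\t^*$ a holomorphic map, and $\omega$ a
holomorphic 2-form on $M$ satisfying (\ref{eq:moment}) with
$\mu=\psi\circ\pi$. Put $\psi_i:=\langle\psi,\nu_i\rangle$. Then
$$\omega^n=\det(\partial\psi_i/\partial q_j)\,\omega_M^n.$$
In particular, $\omega$ is nondegenerate if and only if $\psi$ is \'etale.
\end{Lem}
\begin{proof}
Write $\omega^n=h\,\omega_M^n$ with $h\in\Oo(M)$ and contract both sides
with $\nu_{1*},\ldots,\nu_{n*}$. As the functions $\psi_i,q_i$ are
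invariant, the result is, up to a common factor $\pm n!$, the equality
$d\psi_1\wedge\ldots\wedge d\psi_n=h\,dq_1\wedge\ldots\wedge dq_n$. The
form $dq_1\wedge\ldots\wedge dq_n$ is nonzero on a dense subset of $M$, so
$h$ is the stated determinant.
\end{proof}

\begin{defi}\label{defi:standard}
Let $Y$ be a complex manifold and $\psi:Y\to\t^*$ an \'etale map. A model
over an open set $U\subset Y$ is {\it adapted} if
$\langle\psi,\nu_i\rangle=q_i+\lambda_i$ with constants $\lambda_i$. A
$T$-manifold $X$ with an invariant holomorphic map $\pi:X\to Y$ is {\it
locally standard} over $(Y,\psi)$ if $Y$ is covered by open sets $U$ such
that $X_U$ is isomorphic over $U$ to an adapted model. The {\it
discriminant} of $X$ is the set of critical values of $\pi$.
\end{defi}

No 2-form occurs in this definition. By (M1), all sheaves $\Oo_\chi$ of a
locally standard manifold are line bundles.

\begin{Prop}\label{Prop:local}
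Let $X$ be a MF Hamiltonian Stein $T$-manifold. Then $Y$ is smooth, $\psi$
is \'etale, and $X$ is locally standard over $(Y,\psi)$.
\end{Prop}
\begin{proof}
Fix $y\in Y$ and a point $x$ over $y$ with closed orbit, and let $K,S,U$ be
as in Theorem \ref{Thm:Snow}. The subspace $E:=\t_*x$ is isotropic, so
$T_xX/E\cong V\oplus E^*$ as $K$-modules, where $V:=E^\perp/E$ is
symplectic and $K$ acts trivially on $E^*$. Since $K$ is diagonalizable,
$V$ has linear coordinates $u_i,v_i$, $1\leqslant i\leqslant k$, of
opposite weights $\eta_i,-\eta_i$. An element of $K$ acting trivially on
$V$ acts trivially on $X_U$. Hence
$(\eta_1,\ldots,\eta_k):K\to(\C^\times)^k$ is injective. On the other hand,
the MF condition gives $\dim X\leqslant 2n$, so
$$k=\tfrac12\dim X-\dim E\leqslant n-\dim E=\dim K.$$
Thus $(\eta_1,\ldots,\eta_k)$ is an isomorphism and $\dim E=n-k$.

Choose a splitting $T=K\times(\C^\times)^{n-k}$, so that
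$X_U\cong(\C^\times)^{n-k}\times S$. For $j>k$ let $u_j$ be the coordinates
on $(\C^\times)^{n-k}$ and let $z_j$ be linear coordinates on $E^*$. Being
$K$-stable, $S$ contains the set $\{|u_iv_i|<\varepsilon,\
|z_j|<\varepsilon\}$ for some $\varepsilon\in(0,1)$. This set is defined by
invariant functions, so after shrinking $U$ we may assume that it equals
$S$. Put $v_j:=(1+z_j)/u_j$. Now $(u,v)$ identifies $X_U$ with a model over
the polydisc of radius $\varepsilon$ centered at $(0,\ldots,0,1,\ldots,1)$
($k$ zeros). Passing to quotients, we identify $U$ with this polydisc and
$y$ with its center. So $Y$ is smooth, and $\psi$ is \'etale by Lemma
\ref{Lem:volume}.

It remains to adapt the model. Let $i\leqslant k$. The field $\nu_{i*}$
vanishes on $\{u_i=v_i=0\}$, and $\pi$ maps this set isomorphically onto
$\{q_i=0\}$. By (\ref{eq:moment}), $\psi_i$ takes a constant value
$\lambda_i$ on $\{q_i=0\}$. As $d_y\psi_i\neq0$, we get
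$\psi_i-\lambda_i=e_iq_i$ with $e_i\in\Oo(U)$, $e_i(y)\neq0$. For $i>k$ the
same holds with any constant $\lambda_i\neq\psi_i(y)$, because $q_i$ has no
zeros. Shrink $U$ and replace $v_i,q_i$ with $e_iv_i,e_iq_i$.
\end{proof}

\begin{Lem}\label{Lem:D}
Let $X$ be locally standard over $(Y,\psi)$, and define $\D$ as in the
Introduction. Then each $D\in\D$ is a component of a level set of
$\langle\psi,\nu_D\rangle$ with $\nu_D$ primitive, $\D$ satisfies {\rm
(Del)}, and $|\D|$ is the discriminant of $X$.
\end{Lem}
\begin{proof}
In a model, the stabilizer of a point is the product of those subgroups
$T_i:=\nu_i(\C^\times)$ for which $u_i=v_i=0$. The fixed set of a
one-dimensional subgroup $T_0$ is given by the equations $u_i=v_i=0$ for
all $i$ such that $\eta_i$ is nontrivial on $T_0$. So $X^{T_0}$ is a closed
submanifold, and a component of it contains a point with stabilizer $T_0$
if and only if it has codimension $2$. Let $Z$ be the union of these
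components. In an adapted model $Z$ equals $\{u_i=v_i=0\}$ if $T_0=T_i$,
and is empty if $T_0$ is none of the $T_i$. Hence $\pi$ maps $Z$
isomorphically onto a closed hypersurface, which over $U$ is
$\{\langle\psi,\nu_i\rangle=\lambda_i\}=\{q_i=0\}$ in the first case and
empty in the second. The elements of $\D$ are the components of these
hypersurfaces. So each of them is open and closed in a level set, and near
a point $y\in U$ they are just the sets $\{q_i=0\}$ with $q_i(y)=0$.
\end{proof}

\section{Frames and potentials}\label{S:frames}
In this section $X$ is a locally standard manifold over $(Y,\psi)$ and
$\mu:=\psi\circ\pi$. We treat isomorphisms of such manifolds first, and
2-forms on them afterwards.

A holomorphic map $g:Y\to T$ defines an automorphism
$\widehat g(x):=g(\pi(x))x$ of $X$ over $Y$, and
\begin{equation}\label{eq:gauge}
\widehat g^*f=\chi(g)f\quad\text{for every section $f$ of }\Oo_\chi.
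\end{equation}
A {\it frame} of $X$ is a tuple $(f_1,\ldots,f_n)$, where $f_j$ is a
section generating $\Oo_{\chi_j}$ at every point of $Y$. Models have
frames, by (M1).

\begin{Lem}\label{Lem:rigid}
Let $X,X'$ be locally standard over $(Y,\psi)$, with the same discriminant
and with frames $(f_j),(f'_j)$. Then there is exactly one isomorphism
$F:X\to X'$ over $Y$ such that $F^*f'_j=f_j$ for all $j$.
\end{Lem}
\begin{proof}
Outside the discriminant, a fiber of $\pi'$ is a free orbit on which the
$f'_j$ have no zeros. Since the $\chi_j$ form a basis, the map
$(f'_1,\ldots,f'_n)$ is injective on this fiber. So $F$ is determined on a
dense set, hence unique. The same is true over any open subset of $Y$, so
it suffices to construct $F$ over a small neighborhood $U$ of a point $y$.

We may take $X_U,X'_U$ to be adapted models. In the chart $\psi$, the
functions $q_i,q_i'$ are affine with primitive linear parts $\nu_i,\nu'_i$.
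As the discriminants coincide, the $q_i$ vanishing at $y$ and the $q_i'$
vanishing at $y$ agree up to order and signs. A sign can be changed by the
substitution $(\nu_i,q_i,u_i,v_i)\mapsto(-\nu_i,-q_i,v_i,-u_i)$. So we may
assume that $q_i=q'_i$ and $\nu_i=\nu'_i$ for $i\leqslant k$, while the
other $q_i,q'_i$ have no zeros in $U$. Let $K$ be the subtorus generated by
$\nu_1,\ldots,\nu_k$. In either model, $(u_{k+1},\ldots,u_n)$ is an
equivariant map to $T/K$, whose fiber over $1$ is the $K$-manifold
$$S=\{(z,u,v)\in U\times\C^k\times\C^k\mid u_iv_i=q_i(z),\
i\leqslant k\}.$$
Thus both models are $T*_KS$, and we obtain an isomorphism
$F_0:X_U\to X'_U$ over $U$. The ratios $f_j/F_0^*f'_j$ are invertible
functions on $U$, so they equal $\chi_j(g)$ for a holomorphic map
$g:U\to T$. By (\ref{eq:gauge}), $F:=F_0\circ\widehat g$ has the required
property.
\end{proof}

For the rest of the section $Y$ is Stein. Write $\mu=\sum_jH_j\chi_j$.
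Given generators $f_j^{\pm}$ of $\Oo_{\pm\chi_j}$ over an open set $U$,
consider the meromorphic 1-form
\begin{equation}\label{eq:alpha}
\alpha_U:=\frac12\sum_{j=1}^nH_j\,d\ln(f_j^+/f_j^-)
\end{equation}
on $X_U$. A change of the generators adds to $\alpha_U$ an element of
$\pi^*\Omega^1(U)$, where $\Omega^1$ is the sheaf of holomorphic 1-forms.
In an adapted model we have
$m_\chi/m_{-\chi}=\prod_i(u_i/v_i)^{\langle\chi,\nu_i\rangle}$ and
$\sum_jH_j\langle\chi_j,\nu_i\rangle=u_iv_i+\lambda_i$. So the generators
from (M1) give
\begin{equation}\label{eq:alphamodel}
\alpha_U=\frac12\sum_{i=1}^n(u_iv_i+\lambda_i)
\Bigl(\frac{du_i}{u_i}-\frac{dv_i}{v_i}\Bigr),\qquad -d\alpha_U=\omega_M.
\end{equation}

\begin{defi}\label{defi:potential}
A {\it potential} is a meromorphic 1-form $\alpha$ on $X$ such that
$\alpha-\alpha_U\in\pi^*\Omega^1(U)$ for all $U$ in some open covering of
$Y$. A {\it compatible form} is a closed holomorphic 2-form on $X$
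satisfying (\ref{eq:moment}).
\end{defi}

\begin{Lem}\label{Lem:forms}
\begin{enumerate}
\item Potentials exist, and any two differ by an element of
$\pi^*\Omega^1(Y)$.
\item For a potential $\alpha$, the map
$\omega_0\mapsto\pi^*\omega_0-d\alpha$ is a bijection from the set of
closed holomorphic 2-forms on $Y$ to the set of compatible forms.
\item Every compatible form is symplectic.
\end{enumerate}
\end{Lem}
\begin{proof}
The differences $\alpha_U-\alpha_{U'}$ form a 1-cocycle with values in
$\Omega^1$. By Theorem B, they equal $\pi^*(\gamma_U-\gamma_{U'})$ for some
$\gamma_U\in\Omega^1(U)$. The forms $\alpha_U-\pi^*\gamma_U$ glue to a
potential. The rest of assertion 1 is immediate from the definition.

By (\ref{eq:alphamodel}), $-d\alpha$ is holomorphic and compatible. Hence
$\omega$ is compatible if and only if $\omega+d\alpha$ is closed,
holomorphic and annihilated by all $\iota_{\xi_*}$. Such a form is
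invariant by Cartan's formula, so assertion 2 follows from (M2). Assertion
3 follows from Lemma \ref{Lem:volume}.
\end{proof}

Thus a compatible form $\omega$ can be written as in (\ref{eq:c0}) with
$\alpha$ a potential, and the class $c_0(\omega):=[\omega_0]\in H^2(Y,\C)$
does not depend on $\alpha$. In view of Proposition \ref{Prop:local} and
Lemma \ref{Lem:D}, the 5-tuple $\Y_X$ is now defined for every MF
Hamiltonian Stein $T$-manifold, and it is Delzant.

\begin{Rem}\label{Rem:compare}
Suppose that, as in \cite{Losev}, $\alpha$ is an invariant {\it
holomorphic} 1-form with $\alpha(\xi_*)=\langle\mu,\xi\rangle$. In an
adapted model, evaluation at a point with $u_i=v_i=0$ shows that
$\lambda_i=0$ whenever $q_i$ has a zero. So the form $\alpha_U$ in
(\ref{eq:alphamodel}) is holomorphic. It is also invariant and satisfies
$\alpha_U(\xi_*)=\langle\mu,\xi\rangle$. Applying (M2) to
$\alpha-\alpha_U$, we see that $\alpha$ is a potential. Conversely, if
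$\langle\psi,\nu_D\rangle$ vanishes on $D$ for all $D\in\D$, then by
(\ref{eq:alphamodel}) every potential is a form of this kind. Therefore the
original definition of $c_0$ makes sense exactly under this vanishing
condition, and then it agrees with ours.
\end{Rem}

\begin{Lem}\label{Lem:gauge}
For every $\gamma\in\Omega^1(Y)$ there is a holomorphic map $g:Y\to T$ such
that $\widehat g^*\omega=\omega+\pi^*d\gamma$ for all compatible forms
$\omega$.
\end{Lem}
\begin{proof}
Since $\psi$ is \'etale, $\gamma=\langle d\psi,\xi\rangle$ for a
holomorphic map $\xi:Y\to\t$. Put $g:=\exp\xi$. By (\ref{eq:gauge}),
$\widehat g^*$ multiplies $f_j^+/f_j^-$ by $e^{2\langle\chi_j,\xi\rangle}$.
So for any potential $\alpha$ formula (\ref{eq:alpha}) yields
$$\widehat g^*\alpha-\alpha=\pi^*\langle\psi,d\xi\rangle
=\pi^*(d\langle\psi,\xi\rangle-\gamma).$$
Now apply $\widehat g^*$ to (\ref{eq:c0}).
\end{proof}

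\section{Uniqueness}\label{S:unique}
Here we lift $\varphi$ to an equivariant map and then correct its effect on
the symplectic form.

\begin{proof}[Proof of Theorem \ref{Thm:1}]
By (c), there are isomorphisms of line bundles
$\sigma_j:\varphi^*\Oo'_{\chi_j}\to\Oo_{\chi_j}$, $j=1,\ldots,n$. Let
$U\subset Y$ be an open set such that $\varphi$ is injective on $U$ and
$X'_{\varphi(U)}$ has a frame $(f'_j)$. Identify $U$ with $\varphi(U)$. By
(a), (b), Proposition \ref{Prop:local} and Lemma \ref{Lem:D}, the manifolds
$X_U$ and $X'_{\varphi(U)}$ are locally standard over $(U,\psi)$ and have
the same discriminant. Apply Lemma \ref{Lem:rigid} to the frames
$(\sigma_jf'_j)$ and $(f'_j)$. It shows that there is exactly one
isomorphism $X_U\to X'_{\varphi(U)}$ over $U$ for which the pull-back of
functions induces $\sigma_1,\ldots,\sigma_n$. By uniqueness, these
isomorphisms glue to an equivariant map $F:X\to X'$ with
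$\pi'\circ F=\varphi\circ\pi$. By (a), $\mu'\circ F=\mu$.

Since $F$ is an isomorphism locally over $Y$, it pulls potentials back to
potentials. Hence $F^*\omega'$ is compatible and
$c_0(F^*\omega')=\varphi^*c'_0=c_0(\omega)$. Writing both forms as in
(\ref{eq:c0}) with the same potential, we get
$\omega=F^*\omega'+\pi^*d\gamma$ for some $\gamma\in\Omega^1(Y)$. Lemma
\ref{Lem:gauge} provides $g$ with $\widehat g^*F^*\omega'=\omega$. So
$f:=F\circ\widehat g$ is a Hamiltonian morphism lifting $\varphi$. It is an
isomorphism locally over $Y$, hence an isomorphism if $\varphi$ is one.
\end{proof}

\section{Existence}\label{S:exist}
The manifold with a given 5-tuple will be glued from models. The next lemma
guarantees that the result is Stein.

\begin{Lem}\label{Lem:Stein}
Let $X$ be locally standard over $(Y,\psi)$, where $Y$ is Stein. Then $X$
is Stein and $\pi$ is its quotient map.
\end{Lem}
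\begin{proof}
The second claim holds because $\pi$ has local sections,
$(\pi_*\Oo_X)^T=\Oo_Y$, and $\Oo(Y)$ separates the points of $Y$.

Take $y\in Y$ and a model $X_U$ with $y\in U$. The functions $u_i,v_i$
generate the line bundles $\Oo_{\eta_i},\Oo_{-\eta_i}$ over $U$. By Theorem
A, these bundles have global sections $\tilde u_i,\tilde v_i\in\Oo(X)$
generating them at $y$. After shrinking $U$, these differ from $u_i,v_i$ by
invertible functions on $U$. So
$(\pi,\tilde u,\tilde v):X_U\to U\times\C^{2n}$ is a closed embedding.

In particular, $\Oo(X)$ separates the points of each fiber of $\pi$, and so
all points of $X$. Next, consider a sequence in $X$ on which every function
from $\Oo(X)$ is bounded. As $Y$ is Stein, the image of a subsequence
converges to some $y\in Y$. By the closed embedding above, a further
subsequence converges in $X$. Thus $X$ is holomorphically separable and
holomorphically convex, that is, Stein.
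\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
We have seen that every $\Y_X$ is Delzant. Conversely, let
$\Y=(Y,\psi,\D,(c_j)_{j=1}^n,c_0)$ be Delzant. Let $D_1,\ldots,D_k$ be the
elements of $\D$ through a point $y$. Complete $\nu_i:=\nu_{D_i}$ to a
basis of $\X(T)^*$. Put $q_i:=\langle\psi-\psi(y),\nu_i\rangle$ for
$i\leqslant k$ and $q_i:=1+\langle\psi-\psi(y),\nu_i\rangle$ for $i>k$.
Over a small neighborhood $U$ of $y$ this defines an adapted model with
discriminant $|\D|\cap U$.

Choose line bundles $L_1,\ldots,L_n$ with Chern classes $c_1,\ldots,c_n$.
Cover $Y$ by countably many sets $U_a$ as above, so small that each $L_j$
has a generator $e^a_j$ over $U_a$, and write $e^a_j=h^{ab}_je^b_j$. Let
$M_a$ be the model over $U_a$ and $(f^a_j)$ a frame of it. By Lemma
\ref{Lem:rigid}, over $U_a\cap U_b$ there is a unique isomorphism $F_{ab}$
from $M_b$ to $M_a$ with
$$F_{ab}^*f^a_j=h^{ab}_jf^b_j,\qquad j=1,\ldots,n.$$
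Since $h_j^{ab}h_j^{bc}=h_j^{ac}$, uniqueness gives
$F_{ab}\circ F_{bc}=F_{ac}$. So the models glue to a $T$-manifold $X$ with
a map $\pi:X\to Y$ such that $X_{U_a}=M_a$. It is Hausdorff because $Y$ and
all $M_a$ are. By construction, $X$ is locally standard with discriminant
$|\D|$, and $\Oo_{\chi_j}\cong L_j$. By Lemma \ref{Lem:Stein}, it is Stein
with quotient $Y$.

Choose a potential $\alpha$ and a closed holomorphic 2-form $\omega_0$
representing $c_0$. By Lemma \ref{Lem:forms},
$\omega:=\pi^*\omega_0-d\alpha$ is a symplectic form with moment map
$\psi\circ\pi$, and $c_0(\omega)=c_0$. General orbits are free and
isotropic, and $\dim X=2n$, so the action is effective and MF. Finally, a
set satisfying (Del) is a locally finite family of connected closed smooth
hypersurfaces, so it is the set of irreducible components of its union. By
Lemma \ref{Lem:D}, the third invariant of $X$ is therefore $\D$. Hence
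$\Y_X=\Y$.
\end{proof}

\end{document}
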